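\documentclass[leqno,12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Th}[Lem]{Theorem}

\newcommand{\fa}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\proofname}{{\normalfont\ttfamily Proof}}

\begin{document}
\title[The K\"ahler Criterion for CR-Solvmanifolds]{A Short Proof of the K\"ahler Criterion for Homogeneous CR-Solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Gilligan and Oeljeklaus which decides when a compact homogeneous CR-solvmanifold has a K\"ahler neighbourhood. Necessity comes from one substitution in a cocycle identity, and sufficiency from an explicit potential. The proof also shows that the first of their three conditions follows from the other two.
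\end{abstract}

\maketitle

\section{Introduction}

Complex solvmanifolds often contain a compact orbit of a real subgroup, and much of their complex geometry can be read off from the Lie algebra of that subgroup. The existence of K\"ahler metrics is a case in point. Let $G$ be a simply-connected solvable complex Lie group, $G_0$ a connected real subgroup, and $\Gamma$ a discrete cocompact subgroup of $G_0$. Then $Y:=G_0/\Gamma$ is such an orbit in $X:=G/\Gamma$.

Loeb \cite{Lo} treated the case where $G_0$ is a real form of $G$. There $X$ is K\"ahler exactly when the adjoint representation of the Lie algebra $\g_0$ of $G_0$ has only imaginary eigenvalues.

Oeljeklaus and Richthofer \cite{OR} assumed only that $\g_0+i\g_0=\g$, so that the complex ideal
\[
\m:=\g_0\cap i\g_0
\]
may be non-zero. They proved that if $X$ is K\"ahler, then $\m$ is abelian and the eigenvalues of $\g_0$ on $\m$ are imaginary.

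Gilligan and Oeljeklaus \cite{GO} then asked for a K\"ahler metric only near $Y$. Their main theorem says that one exists if and only if the same is true for the nilradicals, $\m$ has a complementary subalgebra in $\g_0$, and $\g_0$ acts diagonalizably on $\m$ with imaginary eigenvalues. Their proof of necessity uses an invariant K\"ahler tube, the commutativity of $\m$ from \cite{OR}, and a computation on $\C\ltimes\C$. Their proof of sufficiency uses the structure theory of the nilpotent case, a quotient group, an auxiliary complexification of $G_0$, Grauert's theorem on Stein neighbourhoods, and a second averaging.

The proof given here avoids these steps by two observations. First, integration over $Y$ turns a K\"ahler form into a $2$-cocycle on $\g_0$. Evaluated on $(x,u,iu)$ with $u\in\m$, the cocycle identity says that $\ad x$ is skew-Hermitian on $\m$, simply because $[u,iu]=0$. This gives the spectrum, the diagonalizability and the commutativity of $\m$ together. Second, a complement to $\m$ identifies $G$ with a product $A\times\m$ on which right translations by $G_0$ act \emph{factor by factor}, and by isometries on $\m$. A sum of two squared norms is then a K\"ahler potential.

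Several ingredients are borrowed. Averaging and the cocycle identity are used in \cite{OR}, \cite{GOR} and \cite{GO}, and our integral is the symmetrization known from Belgun \cite{Be}. The choice of the complement to $\m$, the induction on orthogonal complements, and the plan of adding two pulled-back forms are taken from \cite{GO}, where the first two are attributed to \cite{OR} and \cite{GOR}. Fino, Kasuya and Vezzoni \cite{FKV} showed by a related computation with weight spaces that non-imaginary weights obstruct taming symplectic forms. The strict plurisubharmonicity of a squared distance to a totally real submanifold is classical, see \cite{Gr}. Whatever we need of this is proved below. Apart from textbook Lie theory we quote only Mostow's theorem on lattices and nilradicals, and only to see that the condition on the nilradicals makes sense.

Section 2 contains the obstruction and Section 3 the construction and the theorem. Three examples follow, and we end by noting what remains true when $G$ is not solvable.

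\section{The Averaged Form}\label{avg}

{\it As in \cite{GO}, a {\bf CR-solvmanifold}, or {\bf CRS}, is a triple $(\Gamma,G_0,G)$ in which $G$ is a connected simply-connected solvable complex Lie group, $G_0$ is a connected real Lie subgroup with $\g_0+i\g_0=\g$, and $\Gamma$ is discrete and cocompact in $G_0$. It is {\bf locally K\"ahler} if some open neighbourhood of $Y=G_0/\Gamma$ in $X=G/\Gamma$ carries a K\"ahler form.}

\medskip

Connected Lie subgroups of such a group $G$ are closed and simply-connected, see \cite[\S3.18]{Va}. The complex subspace $\m=\g_0\cap i\g_0$ is stable under $\ad\g_0$, so it is an ideal of $\g$.

For $x\in\g$ let $x^*$ be the vector field on $X$ with flow $p\mapsto\exp(tx)p$. Then $[x^*,y^*]=-[x,y]^*$. For $p\in Y$ the complex linear isomorphism $x\mapsto x^*(p)$ maps $\g_0$ onto $T_pY$, and hence $\m$ onto the complex tangent space $T_pY\cap JT_pY$. We call a real $2$-form $\omega$ on $Y$ \emph{taming} if $\omega(v,Jv)>0$ for all non-zero complex tangent vectors $v$. The pullback of a K\"ahler form under a CR-embedding of $Y$ is closed and taming.

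\begin{Lem}\label{cocycle}
If $Y$ carries a closed taming $2$-form $\omega$, then there is an alternating real bilinear form $b$ on $\g_0$ such that $b(u,iu)>0$ for $0\ne u\in\m$ and
\begin{equation}\label{closed}
b([x,y],z)+b([y,z],x)+b([z,x],y)=0\qquad(x,y,z\in\g_0).
\end{equation}
\end{Lem}

\begin{proof}
A right-invariant volume form on $G_0$ descends to a volume form $\mu$ on $Y$. A left translation multiplies $\mu$ by a positive constant, which is $1$ because $Y$ has finite volume. Hence $\int_Y(x^*f)\,\mu=0$ for all $x\in\g_0$ and $f\in C^\infty(Y)$. Put
\[
b(x,y):=\int_Y\omega(x^*,y^*)\,\mu .
\]
Positivity is clear, and (\ref{closed}) is the integral of
\[
0=d\omega(x^*,y^*,z^*)=\sum_{\rm cyclic}\Big(x^*\big(\omega(y^*,z^*)\big)+\omega\big([x,y]^*,z^*\big)\Big).\qedhere
\]
\end{proof}

\begin{Prop}\label{unitary}
If $Y$ carries a closed taming $2$-form, then $\g_0$ acts on $\m$ by operators which are skew-Hermitian for some Hermitian inner product, and $\m$ has a complementary subalgebra in $\g_0$.
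\end{Prop}

\begin{proof}
Take $b$ as in Lemma \ref{cocycle}. The real quadratic form $q(u):=b(u,iu)$ on $\m$ is positive definite and satisfies $q(iu)=q(u)$. So $q(u)=\langle u,u\rangle$ for a Hermitian inner product. Let $x\in\g_0$ and $u\in\m$, and put $y=u$, $z=iu$ in (\ref{closed}). The middle term vanishes since $[u,iu]=0$, and what is left is
\[
0=b([x,u],iu)+b(u,i[x,u])=dq_u([x,u])=2\re\langle[x,u],u\rangle .
\]
Thus the complex linear operator $\ad x|_\m$ is skew-Hermitian.

Since $b$ is non-degenerate on $\m$, the space
\[
\fa_0:=\{x\in\g_0\mid b(x,\m)=0\}
\]
is a vector space complement to $\m$. If $x,y\in\fa_0$ and $z\in\m$, then the last two terms of (\ref{closed}) vanish because $\m$ is an ideal. Hence $[x,y]\in\fa_0$.
\end{proof}

\section{The Characterization}\label{char}

Let $N_0$ and $N$ be the nilradicals of $G_0$ and $G$, with Lie algebras $\n_0$ and $\n$. The conditions of \cite{GO} are the following.
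\begin{itemize}
\item[i)] The triple $(\Gamma\cap N_0,N_0,N)$ is a locally K\"ahler CRS.
\item[ii)] One has $\g_0=\fa_0\ltimes\m$ for some subalgebra $\fa_0$.
\item[iii)] The action of $\g_0$ on $\m$ is diagonalizable, and its eigenvalues are purely imaginary.
\end{itemize}
In iii) it does not matter whether the operators are diagonalized separately or simultaneously: their commutators are nilpotent by Lie's theorem, so they vanish if they are diagonalizable. As $\g=\g_0+i\g_0$, condition iii) therefore means that there are a basis $e_1,\dots,e_k$ of $\m$ and complex linear forms $\lambda_j$ on $\g$ with
\[
[x,e_j]=\lambda_j(x)e_j\quad(x\in\g),\qquad\lambda_j(\g_0)\subset i\R .
\]
We draw three consequences from ii) and iii) before stating the theorem.

\begin{Lem}\label{split}
Assume {\rm ii)} and {\rm iii)}. Then $\m$ is abelian, $\fa_0$ is a real form of $\fa:=\fa_0+i\fa_0$, and $\g=\fa\ltimes\m$.
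\end{Lem}

\begin{proof}
The complex subspace $\lambda_j(\m)$ of $\C$ lies in $i\R$, so it is zero. Hence $\m$ is abelian. Clearly $\g=\fa_0+i\fa_0+\m$. If $x+iy+u=0$ with $x,y\in\fa_0$ and $u\in\m$, then $iy\in\g_0$. So $y\in\fa_0\cap\m=0$, and then $x=u=0$. The sum is therefore direct.
\end{proof}

\begin{Lem}\label{potential}
Assume {\rm ii)} and {\rm iii)}. Then $(\Gamma,G_0,G)$ is locally K\"ahler.
\end{Lem}

\begin{proof}
Let $A_0\subset A$ be the connected subgroups with Lie algebras $\fa_0\subset\fa$. Since $G$ is simply-connected, Lemma \ref{split} shows that $(a,u)\mapsto a\exp u$ identifies $A\times\m$ biholomorphically with $G$, and $A_0\times\m$ with $G_0$. In these coordinates right translation by $(a_0,u_0)\in G_0$ is the product map
\begin{equation}\label{action}
(a,u)\longmapsto\big(aa_0,\ \Ad(a_0^{-1})u+u_0\big).
\end{equation}
Give $\m$ the Hermitian norm $\|\cdot\|$ for which the $e_j$ are orthonormal. By iii) the connected group $A_0$ acts unitarily on $\m$. So the second component of (\ref{action}) preserves the flat K\"ahler form $i\partial\bar\partial\|u\|^2$.

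Next choose a Euclidean norm $|\cdot|$ on $\fa_0$. The map $y\mapsto\exp(iy)A_0$, for small $y\in\fa_0$, is a chart of $A/A_0$. Hence
\[
\rho\big(\exp(iy)a_0\big):=|y|^2\qquad(a_0\in A_0)
\]
defines a smooth right $A_0$-invariant function on an invariant open neighbourhood $W$ of $A_0$ in $A$. In the holomorphic chart $x+iy\mapsto\exp(x+iy)$ of $A$ it equals $|y|^2$ up to terms of third order, so $i\partial\bar\partial\rho$ is positive at the identity.

It follows that the closed real $(1,1)$-form
\[
\omega:=i\partial\bar\partial\big(\rho(a)+\|u\|^2\big)
\]
on $W\times\m$ is invariant under (\ref{action}) and positive at the identity. The set $\Omega$ where $\omega$ is positive is open and right $G_0$-invariant, so it contains $G_0$. Thus $\omega$ descends to a K\"ahler form on the neighbourhood $\Omega/\Gamma$ of $Y$.
\end{proof}

The last lemma serves only to recover condition i).

\begin{Lem}\label{nil}
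Assume {\rm ii)} and {\rm iii)}. Then $(\Gamma\cap N_0,N_0,N)$ is a CRS.
\end{Lem}

\begin{proof}
By Mostow's theorem, a discrete cocompact subgroup of a connected solvable Lie group meets the nilradical in a cocompact subgroup of the nilradical; see \cite{Mos} or \cite[Chapter III]{Ra}. It remains to check that $\n=\n_0+i\n_0$.

The nilradical of a solvable Lie algebra is the set of its $\ad$-nilpotent elements. Hence $\n_0=\n\cap\g_0$. It contains the abelian ideal $\m$, so $\n=(\n\cap\fa)\oplus\m$. An element $z\in\fa$ lies in $\n$ exactly when $\ad z|_{\fa}$ is nilpotent and all $\lambda_j(z)$ vanish. Conjugation with respect to $\fa_0$ preserves both properties, because $\lambda_j(\bar z)=-\overline{\lambda_j(z)}$. So $\n\cap\fa$ is the complex span of $\n\cap\fa_0\subset\n_0$.
\end{proof}

The equivalence of 1) and 2) below is the main theorem of \cite{GO}. Statement 4) is the form in which it is announced there.

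\begin{Th}\label{MT}
For a CRS $(\Gamma,G_0,G)$ the following are equivalent.
\begin{itemize}
\item[1)] It is locally K\"ahler.
\item[2)] Conditions {\rm i)}, {\rm ii)} and {\rm iii)} hold.
\item[3)] Conditions {\rm ii)} and {\rm iii)} hold.
\item[4)] $Y$ has a CR-embedding into a K\"ahler manifold.
\item[5)] $Y$ carries a closed taming $2$-form.
\end{itemize}
\end{Th}

\begin{proof}
The implications 1)$\,\Rightarrow\,$4)$\,\Rightarrow\,$5) and 2)$\,\Rightarrow\,$3) are immediate, and 3)$\,\Rightarrow\,$1) is Lemma \ref{potential}.

\smallskip\noindent
5)$\,\Rightarrow\,$3): Proposition \ref{unitary} gives ii) and shows that $\g_0$ acts on $\m$ by skew-Hermitian operators. Their eigenvalues are imaginary. If $\m\neq0$, Lie's theorem provides a common eigenvector. Its orthogonal complement is invariant, so induction yields a basis of common eigenvectors. This is iii).

\smallskip\noindent
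3)$\,\Rightarrow\,$2): By Lemma \ref{nil} the triple in i) is a CRS. The natural holomorphic immersion $N/(\Gamma\cap N_0)\to X$ maps $N_0/(\Gamma\cap N_0)$ into $Y$. Pulling back the K\"ahler form of Lemma \ref{potential} gives i).
\end{proof}

\section{Examples}

The first example makes the K\"ahler form explicit. The other two concern the roles of conditions ii) and i).

\subsection{An Explicit Potential}

In \cite[\S4.3]{GO} a Salem number is used to construct a CRS which is locally K\"ahler although $X$ is not K\"ahler. Its groups are $G=\C\ltimes\C^3$ and $G_0=\R\ltimes(\R^2\times\C)$, with
\[
(z,w)(z',w')=(z+z',\,w+e^{zD}w'),\qquad D=\diag(\ell,-\ell,is),
\]
for certain $\ell,s\in\R$. Here $A=\{w_3=0\}$ and $u=e^{-isz}w_3$. Lemma \ref{potential} uses only the invariance of $\rho$ and its second order expansion at the identity. So, writing $\tau=\im z$, we may take
\[
\tau^2+\big(\im(e^{-i\ell\tau}w_1)\big)^2+\big(\im(e^{i\ell\tau}w_2)\big)^2+|e^{-isz}w_3|^2
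\]
as the potential of an invariant K\"ahler form near $G_0$.

\subsection{A Non-split Example}

Let $G=\C^3$ with the Heisenberg law
\[
(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy'),
\]
and let $G_0=\R^2\times\C$ and $\Gamma=\Z^2\times\Z[i]$. Then $\m$ is the center, so iii) holds. Every vector space complement to $\m$ in $\g_0$ contains two elements whose bracket is a non-zero element of $\m$. Hence ii) fails, and it cannot be omitted from statement 3).

\subsection{A Non-generic Nilradical}

Lemma \ref{nil} does need a hypothesis. Let $G=\C^2\ltimes\C^2$, where $(s,t)$ acts by $\diag(e^{s+it},e^{-s-it})$, and let $G_0=\R^2\ltimes\C^2$. Choose $\ell>0$ and $P\in{\rm GL}(2,\R)$ with
\[
P\begin{pmatrix}2&1\\1&1\end{pmatrix}P^{-1}=\diag(e^\ell,e^{-\ell}).
\]
With $\Gamma:=(\ell\Z\times2\pi\Z)\ltimes P(\Z[i]^2)$ we obtain a CRS. Here $\n_0=\m$ has complex dimension two, while $\n=\{s+it=0\}\times\C^2$ has complex dimension three.

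\section{A Remark on Solvability}

Gilligan and Huckleberry \cite[\S6.2]{GH} considered K\"ahler neighbourhoods of $G_0/\Gamma$ without assuming solvability, and showed that $\m$ is then solvable. The argument above gives a criterion in that generality.

\begin{Prop}
Let $G$ be a connected simply-connected complex Lie group, $G_0$ a closed connected real subgroup with $\g_0+i\g_0=\g$, and $\Gamma$ a discrete cocompact subgroup of $G_0$. Then $G_0/\Gamma$ has a K\"ahler neighbourhood in $G/\Gamma$ if and only if $\m$ has a complementary subalgebra in $\g_0$ and a Hermitian inner product for which $\g_0$ acts by skew-Hermitian operators. In that case $\m$ is abelian.
\end{Prop}

\begin{proof}
The proofs in Section \ref{avg} do not use solvability, which gives necessity. Conversely, for $u\in\m$ both $\ad u|_\m$ and $i\ad u|_\m$ are skew-Hermitian, so $\m$ is abelian. The rest of Lemma \ref{split} and the proof of Lemma \ref{potential} now apply with the given inner product, since $A_0=G_0\cap A$ is closed.
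\end{proof}

\end{document}
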